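\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\LL{{\mathcal L}}
\def\JJ{{\mathcal J}}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\lam{\lambda}
\def\ka{\kappa}
\def\Om{\Omega}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\HD}{HD}

\title{Non-hyperbolic Zorich maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Zorich maps $Z(x',s)=\ka e^{s}h(x'/\lam)$ of $\R^d$, $d\ge2$, the quasiregular counterparts of exponential maps, for $\ka>1/e$. The map $h$ is only assumed to be bi-Lipschitz and to send the center of a cube to the pole of a hemisphere. We prove that for every scale $\lam>0$ and all large $\ka$ the Julia set is the whole space. If $\lam$ is large, this holds for all $\ka>1/e$, which is sharp. In both cases we show that the limit set of Lebesgue almost every orbit consists exactly of the orbit of $0$ and the point $\infty$. Next, we prove that Lebesgue measure is not ergodic for any $\ka>1/e$. These results answer three questions of Tsantaris. Finally, we show that the Hausdorff dimension of the radial Julia set exceeds $d-1$ and tends to $d-1$ as $\ka\to\infty$.
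\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The maps $z\mapsto\ka e^z$ with real $\ka>1/e$ are the basic examples of non-hyperbolic transcendental dynamics. In 1981 Misiurewicz \cite{Mi} confirmed Fatou's conjecture that the Julia set of $e^z$ is the whole plane. Rees \cite{Re} and Lyubich \cite{Ly} then found that almost every orbit of this map accumulates only on the orbit of $0$ and at $\infty$, and Lyubich proved that the map is not ergodic. Urba\'nski and Zdunik \cite{UZ1} showed that the exceptional points, which form the radial Julia set, have Hausdorff dimension strictly between $1$ and $2$. In \cite{UZ2} they extended this theory to random compositions. Huang and Yao \cite{HY} have recently obtained the Rees--Lyubich theorem for all sequences of parameters in a compact subinterval of $(1/e,\infty)$.

In higher dimensions the role of the exponential is played by the maps of Zorich \cite{Zo}. Let $d\ge2$. Write points of $\R^d$ as $x=(x',s)$ with $x'\in\R^{d-1}$, and call $\hgt x:=s$ the \emph{height} of $x$. Let $h$ be an $L$--bi-Lipschitz map of the cube $Q=[-1,1]^{d-1}$ onto the closed upper unit hemisphere of $\R^d$ such that $h(0)$ is the north pole $(0,1)$. Extend $h$ to $\R^{d-1}$ by reflecting in the faces of the cubes and in the equator. For $\ka,\lam>0$ put
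$$
Z(x',s):=\ka e^{s}h(x'/\lam).
$$
With the right orientation of $h$ this map is quasiregular. It omits the value $0$, and it acts on the \emph{axis} $\{x'=0\}$ as $s\mapsto\ka e^s$. Following Bergweiler and Nicks \cite{BN}, the Julia set $\JJ(Z)$ consists of the points $x$ such that the complement of $\bigcup_{n\ge1}Z^n(U)$ has capacity zero for every neighborhood $U$ of $x$.

For small $\ka$ the dynamics is hyperbolic and has been studied in detail, see \cite{Be} and \cite{BD}. The non-hyperbolic range was taken up by Tsantaris \cite{Ts}, whose parameter $\nu$ is our $\ka/\lam$. He proved that $\JJ(Z)=\R^3$ provided that $d=3$, the map $h$ sends the diagonals of $Q$ into the planes $x_1=\pm x_2$, and
\begin{equation}\label{Ts}
\lam>L^5,\qquad \ka>\sqrt{2L\lam}.
\end{equation}
To our knowledge this is the best previous result. In the closing section of \cite{Ts} he asked the following questions. Is the Julia set the whole space for an \emph{arbitrary} scale $\lam$, once $\ka$ is large? What does a typical orbit do? Is the map ergodic? We answer all three, in every dimension and with no symmetry assumption.

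We will define constants $\ka_0=\ka_0(d,L,\lam)$ and $C_d$, with $C_3=1$, and consider the following two conditions.
\begin{itemize}
\item[(A)] $\lam>0$ is arbitrary and $\ka\ge\ka_0$.
\item[(B)] $\lam>C_dL^{2d-1}$ and $\ka>1/e$.
\end{itemize}
For $d=3$ condition (B) reads $\lam>L^5$, $\ka>1/e$, so it contains the whole range \eqref{Ts}. Our first result is proved in Section~\ref{s:julia}.

\begin{thm}[Julia set]\label{tJ}
Assume {\rm(A)} or {\rm(B)}. If $U\subset\R^d$ is open and non-empty and $F\subset\R^d\setminus\{0\}$ is compact, then $Z^n(U)\supset F$ for all large $n$. In particular, $\JJ(Z)=\R^d$.
\end{thm}

The bound $1/e$ in (B) is sharp, since for $\ka\le1/e$ the half-space $\{\hgt x<1\}$ is mapped into itself.

We then turn to Lebesgue measure. Let $P:=\{Z^n(0):n\ge0\}$, and let $\omega(x)$ be the set of accumulation points of the orbit of $x$ in $\R^d\cup\{\infty\}$. Sections~\ref{s:prep} and \ref{s:final} are devoted to the following.

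\begin{thm}[Typical trajectories]\label{tT}
Assume {\rm(A)} or {\rm(B)}. Then $\omega(x)=P\cup\{\infty\}$ for Lebesgue almost every $x\in\R^d$.
\end{thm}

The next theorem, proved in Section~\ref{s:erg}, needs neither condition.

\begin{thm}[Non-ergodicity]\label{tE}
If $\ka>1/e$, then for every $q\ge1$ there are $q$ pairwise disjoint sets $Y\subset\R^d$ of positive Lebesgue measure satisfying $Z^{-1}(Y)=Y$.
\end{thm}

Finally, in analogy with \cite{UZ1}, define the \emph{radial Julia set} by
$$
\JJ_r(Z):=\{x\in\R^d:\omega(x)\not\subset P\cup\{\infty\}\}.
$$
Writing $\HD$ for Hausdorff dimension, we prove in Section~\ref{s:dim} the following.

\begin{thm}[Radial Julia set]\label{tD}
We have $\HD(\JJ_r(Z))>d-1$ for all $\ka>1/e$. For fixed $h$ and $\lam$,
$$
\lim_{\ka\to\infty}\HD(\JJ_r(Z))=d-1.
$$
\end{thm}

The difficulty throughout is that the dilatation of $Z^n$ may grow exponentially with $n$, so the theorems of Montel and Koebe are unavailable. We overcome it with an idea from \cite{UZ2}. There, random conformal measures are controlled by a family of inequalities attached to the points of the singular orbit (Conditions $W_n$). Each step along this orbit loses a constant factor, and these losses are harmless because the orbit escapes superexponentially fast. We let the same mechanism absorb the losses caused by dilatation. We use it in dual form, by constructing a function with a pole at each point of $P$ which is contracted by the transfer operator. This handles (A).

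For (B) we start from Misiurewicz's inequality $|(f^n)'(z)|\ge|{\rm Im}f^n(z)|$ for $f=\exp$, which is interpreted in \cite{UZ2} as the contraction of a singular metric by inverse branches. Its volume version for a single branch, with the constant $L^5/\lam$, is due to Tsantaris \cite{Ts}. We show that the same constant works for the sum over all branches.

Our order of deduction is the reverse of the classical one, in that we obtain Theorem~\ref{tJ} from a statement about almost every orbit. The cycle of falling close to $0$ and then following $P$, used in Sections~\ref{s:julia} and \ref{s:erg}, is the one found in \cite{Re} and \cite{Ly}. To see that the escaping set is null we follow McMullen's halving argument \cite{Mc}. Since the Jacobian of $h$ is merely measurable, we have to replace bounded distortion by a Fourier estimate.

\section{Preliminaries}

\subsection{Beams, Boxes and the Orbit of Zero}
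From now on $\ka>1/e$. We write $A\preceq B$ if $A\le CB$ for a constant $C$. Up to the end of Section~\ref{s:weights} such constants do not depend on $\ka$. Afterwards they may depend on $Z$.

For $k\in\Z^{d-1}$ and $\xi\in Q$ let $\xi^k$ be the point with coordinates $2k_i+(-1)^{k_i}\xi_i$. Call $k$ even or odd according to the parity of $\sum k_i$. Then $h(\xi^k)=h(\xi)$ for even $k$, while for odd $k$ the point $h(\xi^k)$ is the mirror image of $h(\xi)$ in the equator. The extended map $h$ is $L$--Lipschitz. Since $h(\partial Q)$ is the equator, $L\ge\sqrt2$. Define the \emph{beams} and the \emph{boxes} by
$$
T_k:=\lam(2k+Q)\times\R,\qquad B_{k,m}:=\lam(2k+Q)\times[m,m+1],\quad m\in\Z.
$$
The map $Z$ sends $T_k$ bijectively onto the closed upper (for even $k$) or lower (for odd $k$) half-space with $0$ removed. It has period $4\lam$ in each of the first $d-1$ variables, and $|Z(x)|=\ka e^{\hgt x}$.

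We write $x_n:=Z^n(x)$, and
$$
Z^n(0)=:p_n=(0,a_n),\qquad D_n:=a_1a_2\cdots a_n,\qquad D_0:=1.
$$
Since
\begin{equation}\label{drift}
\ka e^s\ge s+1+\log\ka\quad\text{and}\quad 1+\log\ka>0,
\end{equation}
all orbits on the axis escape. As $a_{n+1}=\ka e^{a_n}$, for every $C\ge1$ we have
\begin{equation}\label{growth}
\frac{C^n}{a_n}\to0,\qquad \frac{C^nD_{n-1}}{a_n}\to0,\qquad \frac{\log D_n}{a_{n-1}}\to1 .
\end{equation}

\subsection{Distortion Estimates}
\begin{lem}\label{dist}
There is $K=K(d,L,\lam)\ge1$ with the following properties.
\begin{enumerate}
\item If $|\hgt x-\hgt\tilde x|\le2$, then $|Z(x)-Z(\tilde x)|\le K|Z(x)||x-\tilde x|$.
\item If moreover $x$ and $\tilde x$ lie in one beam, then $|Z(x)-Z(\tilde x)|\ge K^{-1}|Z(x)||x-\tilde x|$.
\item If $|y-Z(x)|=\ve|Z(x)|$ with $\ve\le1/2$, then there is $\tilde x\in Z^{-1}(y)$ with $|\tilde x-x|\le K\ve$.
\end{enumerate}
\end{lem}

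\begin{proof}
Items (1) and (2) follow from the identity $|r\zeta-\tilde r\tilde\zeta|^2=(r-\tilde r)^2+r\tilde r|\zeta-\tilde\zeta|^2$ for unit vectors $\zeta,\tilde\zeta$.

For (3), join $h(x'/\lam)$ to $\zeta=y/|y|$ by a circular arc of length at most $\pi\ve$, and fix a cube $2k+Q$ containing $x'/\lam$. If $\zeta$ lies in the image of this cube, let $\eta$ be its preimage there. Otherwise the arc meets the equator at the image of a point on some face of the cube, and we let $\eta$ be the preimage of $\zeta$ in the cube adjacent across that face. In both cases $|\eta-x'/\lam|\le\pi L\ve$. Take $\tilde x=(\lam\eta,\log(|y|/\ka))$, whose height is within $2\ve$ of $\hgt x$.
\end{proof}

By (3) the map $Z$ is open. By (1) and induction, if $|y_i-p_i|\le1$ for $0\le i<m$, then
\begin{equation}\label{shadow}
|y_m-p_m|\le K^mD_m|y|\quad\text{and}\quad |y_i|\ge a_i/e\ \text{ for }1\le i\le m.
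\end{equation}
At almost every point the vertical derivative of $Z$ is radial and the horizontal ones are orthogonal to it. Hence
\begin{equation}\label{jac}
|\det DZ(x)|\ge(L\lam)^{1-d}|Z(x)|^d.
\end{equation}
In particular, preimages of null sets are null.

\subsection{Transient Points}
\begin{dfn}
A point $x$ is \emph{transient} if for all $M,\delta>0$ its orbit visits the set
$$
\Pi(M,\delta):=\{y\in\R^d:|\hgt y|\le M,\ |y'|\ge\delta\}
$$
only finitely many times.
\end{dfn}

\begin{lem}\label{omega}
If $x$ is transient, then $\omega(x)=\{\infty\}$ or $\omega(x)=P\cup\{\infty\}$.
\end{lem}

\begin{proof}
The set $\omega_0=\omega(x)\cap\R^d$ is forward invariant and lies on the axis. Suppose that $x_{n_j}\to y\ne0$. The heights of the points $x_{n_j-1}$ converge, so by transience these points converge to a point of the axis. Thus every non-zero $y\in\omega_0$ has a preimage in $\omega_0$, and in particular has positive height. By \eqref{drift}, taking such preimages repeatedly must lead to $0$. So $\omega_0$ is empty or equal to $P$.
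\end{proof}

\section{Contracting Weights for the Transfer Operator}\label{s:weights}

For $t>0$, a Borel function $\vp:\R^d\to(0,\infty]$ and $y\ne0$, put
$$
\LL_t\vp(y):=|y|^{-t}\sum_{x\in Z^{-1}(y)}\vp(x).
$$

\begin{dfn}
We call $\vp$ \emph{tempered} if for every $\delta>0$ there is $C>0$ such that
$$
\sum_{k\in\Z^{d-1}}\sup\{\vp(x):x\in B_{k,m},\ |x'|\ge\delta\}\le C(1+|m|)\quad\text{for all }m\in\Z.
$$
A tempered $\vp$ is a \emph{contracting weight} if $(L\lam)^{d-1}\LL_d\vp\le\theta\vp$ almost everywhere, for some $\theta<1$.
\end{dfn}

\begin{lem}\label{BC}
Let $\vp$ be a contracting weight and let $E$ be a Borel set with $\int_E\vp\,dx<\infty$. Then almost every orbit visits $E$ finitely many times. In particular, almost every point is transient.
\end{lem}

\begin{proof}
Changing variables in each beam and using \eqref{jac}, we get
$$
\int_{Z^{-1}(E)}\vp\,dx\le(L\lam)^{d-1}\int_E\LL_d\vp\,dy\le\theta\int_E\vp\,dy.
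$$
So the integrals of $\vp$ over the sets $Z^{-n}(E)$ are summable. As $\vp>0$, the Borel--Cantelli Lemma gives the first claim. Since $\vp$ is tempered, it is integrable over each $\Pi(M,\delta)$, which gives the second.
\end{proof}

We now construct two weights. The first has a pole at each point of $P$.

\begin{prop}\label{wA}
Let $d-1<t\le d$, $\ve:=(t-d+1)/2$ and $\ka\ge e$. Put $c_0:=1$, $c_n:=a_n^\ve$ for $n\ge1$, and
$$
\vp_t(x):=\sum_{n=0}^\infty c_n|x-p_n|^{-t}.
$$
Then $\vp_t$ is tempered and finite outside $P$, and there is $C=C(d,L,\lam,t)$ such that
$$
\LL_t\vp_t(y)\le C(\log\ka)^{-\ve}\vp_t(y)\quad\text{for all }y\notin P.
$$
\end{prop}

\begin{proof}
We have $a_{n+1}\ge2a_n$, so the series converges outside $P$. If $x\in B_{k,m}$ and $|x'|\ge\delta$, then $1+|k|+|m-a_n|\preceq|x-p_n|$, with a constant depending on $\delta$. So the sum in the definition of temperedness is
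$$
\preceq\sum_nc_n(1+|m-a_n|)^{-2\ve}\preceq\sum_{a_n\le2|m|}c_n+\sum_{a_n>2|m|}a_n^{-\ve}\preceq 1+|m|.
$$

Put $b_n:=\log a_{n+1}=a_n+\log\ka$. Then
$$
c_n\le b_n^\ve,\qquad c_{n+1}=e^{\ve b_n},\qquad b_n\ge2^n\log\ka.
$$
Fix $y\notin P$ and let $\delta_n:=\dist(p_n,Z^{-1}(y))>0$. The set $Z^{-1}(y)$ has at most one point in each beam, so it has $\preceq(1+r)^{d-1}$ points in any ball of radius $r$. Summing over dyadic shells, we obtain
$$
S_n:=c_n|y|^{-t}\sum_{x\in Z^{-1}(y)}|x-p_n|^{-t}\preceq b_n^\ve|y|^{-t}\delta_n^{-t}\max\{1,\delta_n\}^{d-1}.
$$
We consider three cases.

{\bf Case 1:} $\delta_n\ge\max\{1,\ve b_n/(2t)\}$. Then $S_n\preceq b_n^\ve\delta_n^{-2\ve}|y|^{-t}\preceq b_n^{-\ve}|y|^{-t}$.

{\bf Case 2:} $\delta_n\le1$. Lemma~\ref{dist}(1) gives $|y-p_{n+1}|\le K\delta_n|y|$. Hence $S_n\preceq b_n^\ve|y-p_{n+1}|^{-t}$.

{\bf Case 3:} $1\le\delta_n\le\ve b_n/(2t)$. Comparing heights gives $a_{n+1}\le e^{\delta_n}|y|$, so $|y-p_{n+1}|\le2e^{\delta_n}|y|$. Hence
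$$
S_n\preceq b_n^\ve|y|^{-t}\preceq b_n^\ve e^{\ve b_n/2}|y-p_{n+1}|^{-t}.
$$

Since $b_n^\ve e^{\ve b_n/2}\preceq b_n^{-\ve}c_{n+1}$, in all three cases $S_n\preceq b_n^{-\ve}\vp_t(y)$. Summing over $n$ completes the proof.
\end{proof}

We fix $\ka_0=\ka_0(d,L,\lam)\ge e$ so large that $\vp_d$ is a contracting weight for all $\ka\ge\ka_0$.

The second weight is singular along the whole axis. Put $C_3:=1$, and for $d\ne3$ put $C_d:=1+\sum_{k\in\Z^{d-1}\setminus\{0\}}|k|_\infty^{-d}$.

\begin{prop}\label{wB}
If $\lam>C_dL^{2d-1}$, then $\vp(x):=|x'|^{-d}$ is a contracting weight.
\end{prop}

\begin{proof}
Clearly $\vp$ is tempered. Let $y'\ne0$, $\hgt y\ne0$ and $\zeta=y/|y|$. Choose $\xi\in Q$ such that $h(\xi)$ is $\zeta$ or its mirror image. Then
$$
(L\lam)^{d-1}\LL_d\vp(y)=\frac{L^{d-1}}{\lam}\,S\,\vp(y),\qquad S:=\sum_k\frac{|\zeta'|^d}{|\xi^k|^d},
$$
where $k$ runs over the even indices if $\hgt y>0$ and over the odd ones otherwise. We must show that $S\le C_dL^d$. We have $|\zeta'|\le\min\{1,L|\xi|\}$ and $|\xi^k|\ge|k|_\infty$, and this settles the case $d\ne3$.

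Let $d=3$. For $|u|\le1$ the numbers $|2k+(-1)^ku|$, $k\in\Z$, are
$$
|u|,\quad 2-|u|,\quad 2+|u|,\quad 4-|u|,\quad 4+|u|,\quad\dots
$$
Counting from $j=0$, the $j$th of them is at least $j$ and has $|k|=\lceil j/2\rceil$. So the indices $k\in\Z^2$ correspond bijectively to pairs $(i,j)$ of non-negative integers, with $|\xi^k|^2\ge i^2+j^2$, and $k$ has the parity of $\lceil i/2\rceil+\lceil j/2\rceil$. In terms of the Riemann zeta and Dirichlet beta functions,
$$
\sum_{(i,j)\ne(0,0)}(i^2+j^2)^{-3/2}=\zeta(3/2)\beta(3/2)+\zeta(3)<3.461 .
$$
The odd pairs $(0,1)$, $(0,2)$, $(1,3)$ and their transposes contribute more than $2.313$ to this sum. The even pairs $(1,1)$, $(2,2)$, $(1,2)$, $(2,1)$, $(0,3)$, $(3,0)$ contribute more than $0.650$. Hence
$$
\sum_{k\ne0\text{ even}}|\xi^k|^{-3}<1.148,\qquad\sum_{k\text{ odd}}|\xi^k|^{-3}<2.811 .
$$
If $\hgt y<0$, we get $S<2.811<2^{3/2}\le L^3$.

If $\hgt y>0$, put $\sigma:=|\zeta-h(0)|\le L|\xi|$ and $v:=\sigma^2/4\le1/2$. Then $|\zeta'|^2=\sigma^2(1-v)$. Using $L^3\ge2^{3/2}$ again, we get
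$$
S\le(1-v)^{3/2}(L^3+1.148\,\sigma^3)\le L^3(1-v)^{3/2}(1+3.25\,v^{3/2}).
$$
Since
$$
(1-v)^{-3/2}\ge1+\tfrac32v+\tfrac{15}8v^2\ge1+\tfrac{\sqrt{45}}2v^{3/2}\ge1+3.25\,v^{3/2},
$$
we obtain $S\le L^3$.
\end{proof}

Combining these two propositions with Lemma~\ref{BC} gives the following.

\begin{cor}\label{trans}
Under {\rm(A)} or {\rm(B)} there is a contracting weight, and almost every point is transient.
\end{cor}

\section{Julia Sets of Zorich Maps}\label{s:julia}

The proof of Theorem~\ref{tJ} is divided into three lemmas, each valid for all $\ka>1/e$. The first says that along a transient orbit the expansion beats any constant loss per step.

\begin{lem}\label{expand}
If $x$ is transient, then $\sup_nc^n|x_1||x_2|\cdots|x_n|=\infty$ for every $c\in(0,1)$.
\end{lem}

\begin{proof}
By \eqref{growth} there is $m_0\ge1$ such that
$$
c^{m+2}(eK)^{-m}a_m\ge4\quad\text{and}\quad\ka K^mD_m\le a_m^2\qquad\text{for }m\ge m_0.
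$$
Take $M$ so large that $c\ka e^M\ge2$, $\ka e^M\ge M+1$, $e^{M/2}\ge e(M+1)$, and $\ka K^mD_m\le e^M$ for all $m<m_0$. Let $n_0$ be such that $x_n\notin\Pi(M,1)$ for $n\ge n_0$.

Call $n\ge n_0$ \emph{high} if $|x_n|\ge M+1$. High times exist by Lemma~\ref{omega}, and at each of them $|\hgt x_n|>M$. It suffices to find, for each high $n$, a high $n^*>n$ with
\begin{equation}\label{gain}
c^{n^*-n}|x_{n+1}|\cdots|x_{n^*}|\ge2.
\end{equation}
If $\hgt x_n>M$, take $n^*=n+1$.

Suppose that $\hgt x_n<-M$. Put $y:=x_{n+1}$, so that $|y|\le\ka e^{-M}$. If $|y_i-p_i|\le1$ for all $i$, then $|y_i|\to\infty$ and the lemma holds trivially. Otherwise let $m$ be the least index with $|y_m-p_m|>1$. By \eqref{shadow}, $e^M<\ka K^mD_m$. So $m\ge m_0$ and $a_m\ge e^{M/2}\ge e(M+1)$. By \eqref{shadow} again,
$$
|y_0||y_1|\cdots|y_m|\ge(eK)^{-m}|y_m-p_m|\quad\text{and}\quad|y_m|\ge a_m/e.
$$
If $|y_m-p_m|\ge a_m/2$, take $n^*=n+m+1$. If not, then $\hgt y_m\ge a_m/2$, so $|y_{m+1}|\ge a_m/2$, and we take $n^*=n+m+2$. In both cases $n^*$ is high, and the left-hand side of \eqref{gain} is at least $c^{m+2}(eK)^{-m}a_m/2\ge2$.
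\end{proof}

In the next two lemmas we use the following consequence of Lemma~\ref{dist}(3):
\begin{equation}\label{cover}
Z(B(x,r))\supset B\big(Z(x),\min\{1/2,r/K\}\,|Z(x)|\big).
\end{equation}

\begin{lem}\label{hit}
If an open set $U$ contains a transient point, then $Z^n(U)$ meets the axis for some $n$.
\end{lem}

\begin{proof}
Suppose not. Every ball of radius $R:=2\lam\sqrt d$ meets one of the lines $\{x'=2\lam k\}$, $k\in\Z^{d-1}$, and these lines are mapped into the axis. So no set $Z^n(U)$ contains a ball of radius $R$.

Let $x$ be transient with $B(x,r)\subset U$, and put $c:=\min\{1/(2K),1/(2R)\}$. By \eqref{cover} and induction, $Z^n(U)$ contains the ball with center $x_n$ and radius $rc^n|x_1|\cdots|x_n|$. This contradicts Lemma~\ref{expand}.
\end{proof}

\begin{lem}\label{blow}
If an open set $U$ meets the axis and $F\subset\R^d\setminus\{0\}$ is compact, then $Z^n(U)\supset F$ for all large $n$.
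\end{lem}

\begin{proof}
Let $x\in U$ lie on the axis. As $|x_n|\to\infty$, formula \eqref{cover} shows that $Z^n(U)\supset B(x_n,r_n)$ with $r_n\to\infty$. For large $n$ this ball contains the product of a cube of side $4\lam$ with the interval $[\hgt x_n-1,\hgt x_n+1]$. So $Z^{n+1}(U)$ contains the shell
$$
\{y:e^{-1}|x_{n+1}|\le|y|\le e|x_{n+1}|\}.
$$
Given $H>0$, for large $n$ this shell contains the product of a cube of side $4\lam$ with $[-H,H]$. Hence $Z^{n+2}(U)\supset\{y:\ka e^{-H}\le|y|\le\ka e^H\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tJ}]
By Corollary~\ref{trans}, the set $U$ contains a transient point. Since $Z$ is open, Lemmas~\ref{hit} and \ref{blow} give the first assertion. The second follows because a single point has capacity zero.
\end{proof}

\section{Typical Trajectories; a Preparatory Step}\label{s:prep}

In view of Lemma~\ref{omega} and Corollary~\ref{trans}, Theorem~\ref{tT} will follow once we know that almost no orbit tends to infinity. In this section we estimate the density of the closed set
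$$
X:=\{x\in\R^d:\hgt x_n\ge0\text{ for all }n\ge1\}.
$$

\begin{prop}\label{thin}
For all $k$ and all $m\ge0$ we have $\vol(X\cap B_{k,m})\preceq e^{-m/(8d)}$.
\end{prop}

The proof rests on the fact that a horizontally periodic function is equidistributed along most rays, however irregular the function is. We prove this by the usual method of expanding the square.

\begin{lem}\label{avg}
Let $V:\R^{d-1}\times\R\to[-1,1]$ be a Borel function such that each $V(\cdot,s)$ has period $4\lam$ in every variable and has mean zero. Let $I=[j\ell,(j+1)\ell]$, where $j,\ell\ge1$. Then for every unit cube $\square\subset\R^{d-1}$,
$$
\int_\square\Big|\frac1\ell\int_IV(sv,s)\,ds\Big|^2dv\preceq\frac1\ell,
$$
with a constant depending only on $d$ and $\lam$.
\end{lem}

\begin{proof}
Write $V(z,s)=\sum_{k\ne0}\gamma_k(s)e^{2\pi ik\cdot z/(4\lam)}$, where $\sum_k|\gamma_k(s)|^2\le1$. By approximation in $L^2$ we may replace this series by a finite partial sum.

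Choose a Schwartz function $\chi\ge0$ with $\chi\ge1$ on $\square$ whose Fourier transform is supported in the ball $B(0,1/(4\lam))$. Using translates of one function, we have $|\hat\chi|\preceq1$ uniformly in $\square$. Insert $\chi$, integrate over $\R^{d-1}$ and expand the square. The integral in the statement is then
$$
\preceq\frac1{\ell^2}\sum_{k,k'\ne0}\iint_{\{|sk-s'k'|\le1\}}|\gamma_k(s)||\gamma_{k'}(s')|\,ds\,ds'
\le\frac1{\ell^2}\int_I\sum_{k\ne0}|\gamma_k(s)|^2N(k,s)\,ds,
$$
where $s,s'\in I$, and $N(k,s)$ is the sum over $k'\ne0$ of the lengths of the sets $\{s'\in I:|sk-s'k'|\le1\}$.

If such a set is non-empty, then $|k'-(s/s')k|\le1$ with $s/s'\in[1/2,2]$. So $k'$ is within distance $1$ of the segment joining $k/2$ to $2k$. There are $\preceq|k|$ such vectors $k'$. Each satisfies $|k'|\ge\max\{1,|k|/2-1\}\ge|k|/4$ and contributes a length of at most $2/|k'|$. Thus $N(k,s)\preceq1$, and the lemma follows.
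\end{proof}

\begin{proof}[Proof of Proposition~\ref{thin}]
The indicator function $g$ of $X$ is horizontally periodic. Let $\bar g(s)$ be the mean of $g(\cdot,s)$, and put
$$
u(s):=\sup_{\sigma\ge s}\int_\sigma^{\sigma+1}\bar g(\tau)\,d\tau\le1.
$$
It suffices to show that $u(s)\preceq e^{-s/(8d)}$ for large $s$.

We have $g\le g\circ Z$, and $g$ vanishes in the interiors of the odd beams. Therefore, with $d\xi$ denoting normalized Lebesgue measure on $Q$,
\begin{equation}\label{half}
\int_\sigma^{\sigma+1}\bar g\,d\tau\le\frac12\int_QG(\xi)\,d\xi,\qquad G(\xi):=\int_\sigma^{\sigma+1}g(\ka e^\tau h(\xi))\,d\tau\le1.
\end{equation}
Let $\sigma$ be large, and put
$$
R:=\ka e^\sigma,\qquad H:=R^{1/(8d)},\qquad\ell:=\lceil\sqrt R\,\rceil,\qquad I_j:=[j\ell,(j+1)\ell].
$$
The points $\xi$ with $\hgt h(\xi)<1/H$ form a set of measure $\preceq1/H$. For any other $\xi$ write $h(\xi)=(v,1)\hgt h(\xi)$ and $\rho:=R\hgt h(\xi)$. Then $|v|\le H$, $R/H\le\rho\le R$, and
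$$
G(\xi)=\int_\rho^{e\rho}g(sv,s)\frac{ds}s\le\sum_j\frac1j\Big(\frac1\ell\int_{I_j}\bar g\,ds+|F_j(v)|\Big),
$$
where the sum is over $\rho/\ell-1\le j\le e\rho/\ell$ and
$$
F_j(v):=\frac1\ell\int_{I_j}\big(g(sv,s)-\bar g(s)\big)\,ds.
$$
As $\sigma\to\infty$, the ratio $\rho/\ell$ tends to infinity uniformly in $\xi$. So for large $\sigma$ we have $\sum_j1/j\le4/3$, and $j\ell\ge\sigma+1$ for all these $j$. Hence
$$
G(\xi)\le\frac43u(\sigma+1)+\sum_{1\le j\le eR}\frac{|F_j(v)|}j.
$$
The map $\xi\mapsto v$ has a Lipschitz inverse. By Lemma~\ref{avg} and the Cauchy--Schwarz inequality, the integral of the last sum over the points $\xi$ under consideration is
$$
\preceq H^{d-1}\ell^{-1/2}\log R\preceq R^{-1/8}\log R\preceq1/H.
$$
Inserting all this into \eqref{half} and taking the supremum over $\sigma\ge s$, we get
$$
u(s)\le\tfrac23u(s+1)+Ce^{-s/(8d)}
$$
for all large $s$. Since $u\le1$, iteration yields $u(s)\le3Ce^{-s/(8d)}$.
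\end{proof}

\section{Typical Trajectories; the Final Step}\label{s:final}

\begin{prop}\label{esc}
If $Z$ has a contracting weight, then the set of points $x$ with $x_n\to\infty$ has Lebesgue measure zero.
\end{prop}

\begin{proof}
Let $\vp$ be such a weight, and let $E:=\{x\in X:\hgt x\ge0,\ |x'|\ge\lam\}$. By temperedness and Proposition~\ref{thin},
$$
\int_E\vp\,dx\preceq\sum_{m\ge0}(1+m)e^{-m/(8d)}<\infty.
$$
If $x_n\to\infty$, then $\hgt x_n\to+\infty$, so $x_n\in X$ for all large $n$. By Lemma~\ref{BC}, for almost every such $x$ we have $|x_n'|<\lam$ for all large $n$.

A point $\zeta$ of the upper hemisphere satisfies $|\zeta'|\ge|\zeta-h(0)|/\sqrt2$. Thus, for large $n$,
$$
|x_{n+1}'|\ge\frac{|x_{n+1}|}{\sqrt2L\lam}\,|x_n'|\ge2|x_n'|.
$$
This forces $x_n'=0$. So $x$ lies in an iterated preimage of the axis, and these preimages are null.
\end{proof}

Theorem~\ref{tT} now follows from Corollary~\ref{trans}, Lemma~\ref{omega} and Proposition~\ref{esc}.

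\section{Lebesgue Measure is Not Ergodic}\label{s:erg}

In this section we prove Theorem~\ref{tE}. We will show that the heights along most orbits which start far up determine the initial height approximately.

Put $\beta_j:=\log D_j$. Using \eqref{growth}, fix $j_1\ge2$ such that for all $j\ge j_1$,
$$
a_{j+1}\ge10a_j,\qquad a_{j-1}/2\le\beta_j\le2a_{j-1},\qquad D_j>D_i\ \text{ for }i<j.
$$
Let
$$
\Sigma:=\{0\}\cup\bigcup_{j\ge j_1}\{a_j/2,\ a_j,\ 3a_j/2,\ -\beta_j\},\qquad\Delta(s):=\dist(s,\Sigma).
$$
For $s\notin\Sigma$ define
$$
\psi(s):=\begin{cases}\log|s-a_j|-\beta_j&\text{if }a_j/2<s<3a_j/2\text{ for some }j\ge j_1,\\ \log|s|&\text{otherwise.}\end{cases}
$$
This function will recover the previous height from the present one. Since $|\psi'|\le1/\Delta$, we have
\begin{equation}\label{psi}
|s-\tilde s|\le\Delta(s)/2\ \Longrightarrow\ |\psi(s)-\psi(\tilde s)|\le1.
\end{equation}

Next we define an induced map $\Phi$, which skips the time spent following $P$:
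$$
\Phi(x):=\begin{cases}Z(x)&\text{if }\hgt x>0,\\ Z^{j+1}(x)&\text{if }-\beta_j<\hgt x<-\beta_{j-1},\ j>j_1.\end{cases}
$$
For $W>\beta_{j_1}$ it is defined on the set
$$
\Om(W,N):=\{x:\Delta(\hgt x)\ge W,\ |\hgt x|\le a_N\}.
$$
For a Borel set $E$ put $\|E\|:=\sup_{k,m}\vol(E\cap B_{k,m})$.

\begin{lem}\label{step}
There are constants $\Gamma,W_*>1$ such that the following holds whenever $W\ge W_*$, $N\ge j_1$ and $\Gamma^N\le e^{W/10}$. The set $\Om=\Om(W,N)$ has a Borel subset $\Om^*=\Om^*(W,N)$ such that:
\begin{enumerate}
\item $\|\Om\setminus\Om^*\|\le\Gamma^Ne^{-W/10}$;
\item $\|\Om\cap\Phi^{-1}(E)\|\le\Gamma^N\|E\|$ for every Borel set $E$;
\item if $x\in\Om^*$, then $\Phi(x)\in\Om(e^{W/2},N+3)$ and $|\psi(\hgt\Phi(x))-\hgt x|\le W/10$;
\item if $x\in\Om$, then all iterates of $x$ skipped by $\Phi$ have height at least $-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x\in\Om$ and $s:=\hgt x$. If $s>0$, put $z:=0$ and $r:=e^s\ge e^W$. If $-\beta_j<s<-\beta_{j-1}$, put $z:=p_j$ and $r:=D_je^s$. In this second case $a_{j-2}/2\le\beta_{j-1}<a_N$, so $j\le N+2$. Moreover, $\Delta(s)\ge W$ gives
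\begin{equation}\label{r}
e^W\le r\le a_je^{-W}.
\end{equation}
For $i<j$ we have $\ka K^iD_ie^s\le\ka K^{N+2}e^{-W}\le\min\{1,\lam\}$, provided that $\Gamma$ and $W_*$ are large. So \eqref{shadow} and induction give
$$
|x_{i+1}-p_i|\le\ka K^iD_ie^s\qquad(0\le i\le j).
$$
The skipped points $x_1,\dots,x_j$ therefore lie in $T_0$, within distance $1$ of $p_0,\dots,p_{j-1}$ respectively. This proves (4).

Fix a box $B$. On $B\cap\Om$ the point $z$ is constant and $r$ varies by a factor of at most $e$. By the above, \eqref{shadow} and \eqref{jac}, in both cases $\Phi$ is injective on $B\cap\Om$ and satisfies
$$
|\Phi(x)-z|\le K_1^Nr,\qquad|\det D\Phi(x)|\ge K_1^{-N}r^d\ \text{ a.e.},
$$
where $K_1\ge1$ depends only on $Z$. With $r_0:=\inf_{B\cap\Om}r\ge1$, we get
\begin{equation}\label{pull}
\vol(B\cap\Om\cap\Phi^{-1}(E))\le K_1^Nr_0^{-d}\vol\big(E\cap\overline B(z,eK_1^Nr_0)\big).
\end{equation}
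A ball of radius $R\ge1$ meets $\preceq R^d$ boxes, so (2) holds for large $\Gamma$. Define
$$
\Om^*:=\{x\in\Om:|\hgt\Phi(x)-\hgt z|\ge re^{-W/10}\}.
$$
Applying \eqref{pull} to the slab $E=\{y:|\hgt y-\hgt z|\le er_0e^{-W/10}\}$ gives (1), for large $\Gamma$.

It remains to prove (3). Let $x\in\Om^*$ and $s':=\hgt\Phi(x)$. We may assume that $\Gamma\ge K_1$, so that
\begin{equation}\label{log}
\big|\log|s'-\hgt z|-\log r\big|\le W/10.
\end{equation}

Suppose first that $s>0$. For every non-zero $\sigma\in\Sigma$ the number $\log|\sigma|$ is within a bounded distance of some $a_i$, while $|s-a_i|\ge W-a_{j_1}$ for all $i$. By \eqref{log}, if $W_*$ is large, then $\big|\log|s'|-\log|\sigma|\big|\ge2$ for all such $\sigma$. Hence $\psi(s')=\log|s'|$ and $\Delta(s')\ge|s'|/2\ge e^{W/2}$. Also $|s'|\le a_{N+1}$.

If $s<0$, then \eqref{r} and \eqref{log} give $e^{0.9W}\le|s'-a_j|\le a_je^{-0.9W}$. Hence $\psi(s')=\log|s'-a_j|-\beta_j$ and $\Delta(s')=|s'-a_j|\ge e^{W/2}$. Also $|s'|\le2a_j\le a_{N+3}$.

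In both cases \eqref{log} says exactly that $|\psi(s')-s|\le W/10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tE}]
Fix $q$, take $j_0$ large, and put
$$
W_0:=a_{j_0},\qquad W_{i+1}:=e^{W_i/2},\qquad N_i:=j_0+1+3i.
$$
Then $W_i\ge2^iW_0$, and so $\Gamma^{N_0+\dots+N_i}\le e^{W_i/20}$ for all $i$. Thus Lemma~\ref{step} applies to each pair $(W_i,N_i)$. Let
$$
G:=\{x:\Phi^i(x)\in\Om^*(W_i,N_i)\text{ for all }i\ge0\}.
$$
Classifying points by the first index at which this condition fails, we obtain from items (1)--(3) that
$$
\|\Om(W_0,N_0)\setminus G\|\le\sum_{i\ge0}\Gamma^{N_0+\dots+N_i}e^{-W_i/10}\le\sum_{i\ge0}e^{-W_i/20}.
$$
For large $j_0$ this is less than the volume of a box.

For $l=1,\dots,q$ let $m_l:=\lceil(3+2l)W_0\rceil$. If $j_0$ is large, the boxes $B_{0,m_l}$ lie in $\Om(W_0,N_0)$. Heights in two different ones differ by at least $W_0$, and all these heights are less than $W_1/2$. Choose compact sets $G_l\subset G\cap B_{0,m_l}$ of positive volume.

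\medskip{\bf Claim.} If the $Z$--orbits of $x\in G_l$ and $\tilde x\in G_{\tilde l}$ meet, then $l=\tilde l$.

\medskip First we check that the $\Phi$--orbits meet. If the common part of the $Z$--orbits contains a point of height less than $-1$, then by item (4) this point belongs to both $\Phi$--orbits. If it contains no such point, then eventually $\Phi=Z$ along both orbits, and the conclusion is the same.

So $\Phi^m(x)=\Phi^{m+k}(\tilde x)$, where by symmetry we may assume that $k\ge0$. Put $s_i:=\hgt\Phi^i(x)$ and $\tilde s_i:=\hgt\Phi^i(\tilde x)$. We show by downward induction that
$$
|s_i-\tilde s_{i+k}|\le W_{i+k}/2\qquad(0\le i\le m).
$$
This is trivial for $i=m$. Suppose that it holds for $i+1$. Since $\Delta(\tilde s_{i+1+k})\ge W_{i+1+k}$, formula \eqref{psi} and item (3) give
$$
|s_i-\tilde s_{i+k}|\le W_i/10+1+W_{i+k}/10\le W_{i+k}/2,
$$
as required.

Thus $|s_0-\tilde s_k|\le W_k/2$, while $|\tilde s_k|\ge W_k$. So $s_0\ge W_k/2$, which forces $k=0$. Then $|s_0-\tilde s_0|\le W_0/2$, so $l=\tilde l$. The Claim is proved.

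\medskip The sets $Y_l:=\bigcup_{m,n\ge0}Z^{-m}(Z^n(G_l))$ are Borel, have positive volume and satisfy $Z^{-1}(Y_l)=Y_l$. By the Claim they are pairwise disjoint.
\end{proof}

\section{Hausdorff Dimension of the Radial Julia Set}\label{s:dim}

Theorem~\ref{tD} is a consequence of the following two propositions. For the upper bound we return to the weights $\vp_t$ with $t<d$.

\begin{prop}
Fix $h$, $\lam$ and $t\in(d-1,d]$. For all large $\ka$, the set of non-transient points has $t$--dimensional Hausdorff measure zero. In particular, $\HD(\JJ_r(Z))\le t$.
\end{prop}

\begin{proof}
By Proposition~\ref{wA}, for large $\ka$ we have $(2K)^t\LL_t\vp_t\le\vp_t/2$ outside $P$. Define the \emph{cost} of a ball $\overline B(y,r)$ with $y\notin P$ to be $r^t\vp_t(y)$. Call the ball \emph{cheap} if its cost is at most $3^{-t}$. Since $\vp_t(y)\ge|y|^{-t}$, a cheap ball has $r\le|y|/3$. Lemma~\ref{dist}(3), applied at each point of its preimage, then gives
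$$
Z^{-1}(\overline B(y,r))\subset\bigcup_{x\in Z^{-1}(y)}\overline B(x,2Kr/|y|).
$$
The centers of these new balls lie outside $P$. Their total cost is $(2K)^tr^t\LL_t\vp_t(y)\le r^t\vp_t(y)/2$, so they are again cheap.

Since $\vp_t$ is tempered, each set $\Pi=\Pi(M,\delta)$ can be covered by cheap balls of one small radius, centered in $\Pi$, whose total cost $C$ is finite. By induction, $Z^{-n}(\Pi)$ is covered by cheap balls of total cost at most $2^{-n}C$.

If a cheap ball $\overline B(x,r)$ meets $B(0,R)$, then $|x|\le2R$, so $r^t$ is at most $(2R)^t$ times its cost. Hence the $t$--dimensional Hausdorff contents of the sets $Z^{-n}(\Pi)\cap B(0,R)$ are summable in $n$. The points lying in infinitely many of these sets thus have $t$--dimensional measure zero. Taking a countable union over $R$, $M$ and $\delta$ proves the first assertion. The second follows from Lemma~\ref{omega}.
\end{proof}

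The lower bound comes from a standard construction of an iterated function system; compare \cite{BD} for small $\ka$. We use the following fact \cite[Proposition~9.7]{Fa}. Let $g_i$ be finitely many contractions of a compact set, with pairwise disjoint images, such that $|g_i(x)-g_i(\tilde x)|\ge b_i|x-\tilde x|$ with $0<b_i<1$. Then the Hausdorff dimension of their attractor is at least the solution $t$ of $\sum_ib_i^t=1$.

\begin{prop}
For every $\ka>1/e$ we have $\HD(\JJ_r(Z))>d-1$.
\end{prop}

\begin{proof}
Let $R$ be large. Then the set
$$
B:=\{x\in T_0:\log(R/\ka)\le\hgt x\le\log(R^2/\ka)\}
$$
lies in the upper half of $B(0,R)$. Let $\gamma$ run over the vectors of $4\lam\Z^{d-1}\times\{0\}$ with $2R\le|\gamma|\le R^2/2$. The sets $B+\gamma$ are pairwise disjoint, and the points of $B+\gamma$ have norms between $|\gamma|/2$ and $2|\gamma|$. So the maps
$$
g_\gamma(x):=(Z|_{T_0})^{-1}(x+\gamma)
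$$
send $B$ into $B$ and have pairwise disjoint images. By Lemma~\ref{dist}(1) and (2),
$$
\frac{|x-\tilde x|}{2K|\gamma|}\le|g_\gamma(x)-g_\gamma(\tilde x)|\le\frac{2K|x-\tilde x|}{|\gamma|}.
$$
The sum $\sum_\gamma(2K|\gamma|)^{1-d}$ is comparable with $\log R$, so it exceeds $1$ for large $R$. Hence the attractor $\Lambda$ of these maps has dimension greater than $d-1$.

By periodicity, $Z^n(\Lambda)\subset\bigcup_\gamma(\Lambda+\gamma)$ for all $n\ge1$. This union is compact and disjoint from the axis, so $\Lambda\subset\JJ_r(Z)$.
\end{proof}

\end{document}
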